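\documentclass[aps,pre,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\begin{document}

\title{Extended-range percolation at large range in complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In extended-range percolation two active nodes of a network communicate when their distance is at most $R$. On uncorrelated random networks the model is described by a nonlinear system whose size grows with $R$, and this has left open how the threshold and the giant component depend on the range. We determine this dependence. For every degree distribution with finite mean branching $b>1$, the threshold obeys a single scalar equation up to a relative error of order $b^{-R/2}$. It scales as the inverse number of nodes within range, $b^{-R}$, if and only if the third moment of the degree distribution is finite. For degree exponent $3<\gamma<4$ it decays as $b^{-R/(\gamma-3)}$, so that a giant component forms while almost all active nodes are still isolated. We obtain the prefactors, the limiting size of the giant component, and a scaling regime with exponent $1/(4-\gamma)$ that opens at large range. For $2<\gamma<3$ we prove, for all $R\ge3$, the conjectured critical exponent $\beta=1+(\gamma-2)^{R-1}$.
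\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Percolation describes the onset of large-scale connectivity in a network in which only a fraction $\phi$ of the nodes is active \cite{Stauffer}. On uncorrelated random networks the threshold is the inverse of the mean branching $b$, and broad degree distributions modify the critical exponents \cite{Callaway,Cohen}. In communication networks with repeaters or trusted nodes, a signal can also cross a limited number of inactive nodes. Cirigliano, Castellano and Tim\'ar \cite{CCT} modeled this by connecting any two active nodes at distance at most $R$, a process called extended-range percolation.

Reference~\cite{CCT} gives exact equations for $R\le6$ and a scheme for larger ranges. For degree exponents $2<\gamma<3$ it derives $\beta=1+(\gamma-2)^{R-1}$ for $3\le R\le6$, and conjectures the same formula for $R>6$. Cirigliano, Castellano and Bianconi \cite{CCB} then wrote closed equations for every $R$. There are $R+\lceil R/2\rceil-1$ of them, and the threshold is defined implicitly through the largest eigenvalue of their Jacobian. Further critical exponents are known for $R=2$ \cite{Cirigliano25}. A closed threshold equation for all $R$ was recently obtained for directed networks without reciprocal links, where walks cannot backtrack \cite{Liu}.

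For undirected networks, to our knowledge, the most direct question about the model has not been answered: how does the required density of active nodes fall as their range grows? Other geometries suggest that the threshold should be of the order of the inverse number of nodes within range. This is the behavior of lattices with extended neighborhoods \cite{Xun}, and it is a theorem for spread-out bond percolation on lattices and on transitive graphs of superlinear polynomial growth \cite{Penrose,Spanos}. The directed solution of Ref.~\cite{Liu} also gives a threshold of order $b^{-R}$ whenever $b$ is finite.

Here we find the large-range threshold for every degree distribution with $1<b<\infty$, with a controlled error, and show that this expectation fails when the third moment diverges. We also determine the size of the giant component at large range, and we prove the conjecture of Ref.~\cite{CCT}. All results are analytical, and the proofs are given in the Appendices.

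\section{Extended-range percolation model}
\label{sec:model}

Each node is active independently with probability $0<\phi<1$. Two active nodes are joined if their distance is at most $R$, and the connected components of the resulting graph are the extended-range components.

Let $p_k$ be the degree distribution, with finite mean $\langle k\rangle$, and let $q_r=(r+1)p_{r+1}/\langle k\rangle$ be the excess degree distribution. Their generating functions are $g_0$ and $g_1$. As in Refs.~\cite{CCT,CCB}, we take the infinite-size limit first. The network seen from a random node is then a random tree, in which the root has $k$ children with probability $p_k$ and every other node has $r$ children with probability $q_r$. The relative size $S$ of the extended-range giant connected component (EGCC) is the probability that the root is active and lies in an infinite component. It is nondecreasing in $\phi$ and $R$, and the threshold is $\phi_c=\inf\{\phi:S>0\}$.

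We use the notation
\begin{equation}
h(x)=1-g_1(1-x),\qquad
b=g_1'(1),\qquad
D=g_1''(1)=\frac{\langle k(k-1)(k-2)\rangle}{\langle k\rangle},
\end{equation}
and always assume $b>1$. The function $h$ is increasing and strictly concave, and $h'$ is convex. For finite $b$ we also set
\begin{equation}
\psi(x)=b-h'(x),\qquad s_i=\frac{b^i-1}{b-1}.
\end{equation}
Then $\psi$ is increasing and concave, with $\psi(0)=0$ and $\psi'(0)=D$. The mean number of other nodes within range of a given node is $N_R=\langle k\rangle s_R$.

We write $x\simeq y$ when $x/y\to1$. A network has degree exponent $\gamma$ if $q_r\simeq c\,r^{1-\gamma}$ for large $r$, with a constant $c>0$.

\section{Exact solution in uncorrelated networks}
\label{sec:exact}

We call \emph{branch} the subtree reached by following a link, and we measure depths from its first node. Let $d$ be the smallest depth of an active node in a branch. Let $\ell\ge d$ be the smallest depth of an active node that belongs to an infinite component of the branch taken on its own. Both may be infinite. The idea of sorting branches by their distance to active nodes comes from Ref.~\cite{CCB}.

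The probabilities $a_i=P(d\le i)$ do not depend on $R$, and they obey
\begin{equation}
a_{-1}=0,\qquad a_i=\phi+(1-\phi)h(a_{i-1}).
\label{eq:a}
\end{equation}
From them we build the functions
\begin{equation}
G_{-1}(v)=h(v),\qquad
G_i(v)=(1-\phi)\big[h(a_{i-1}+v)-h(a_{i-1})\big]\quad(i\ge0).
\end{equation}
Let $n=\lceil R/2\rceil-1$. For $0\le i\le n$ the unknowns are
\begin{equation}
z_i=P(d=\ell=i),\qquad V_i=P(d\ge i,\ \ell\le R-1-i).
\end{equation}
With $z_{-1}=V_{n+1}=0$, they satisfy (Appendix~\ref{app:equations})
\begin{align}
z_i&=G_{i-1}(V_i+z_{i-1})-G_i(V_i),\label{eq:z}\\
V_i&=z_i+G_i(V_{i+1}+z_i),\label{eq:V}
\end{align}
except that for odd $R$ the last of Eqs.~\eqref{eq:V} is replaced by $V_n=z_n$. The size of the EGCC is
\begin{equation}
S=\phi\big[1-g_0(1-V_0)\big].
\label{eq:S}
\end{equation}

These equations are another form of the known solution. For $R=4$, for example, they turn into those of Ref.~\cite{CCT} under the substitutions $z_0=\phi(1-u_1)$, $V_0-z_0=(1-\phi)(1-u_2)$, $V_1=(1-\phi)(1-u_3)$ and $z_1=(1-\phi)(1-u_4)$. The advantage of the present form is that each index is coupled only to its neighbors, which makes the limit $R\to\infty$ tractable.

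For finite $b$, let us define
\begin{equation}
\lambda_{-1}=b,\qquad
\lambda_i=(1-\phi)h'(a_{i-1}),\qquad
\mu_i=\lambda_{i-1}-\lambda_i>0\qquad(i\ge0).
\label{eq:lambda}
\end{equation}
The transition is then governed by a variational principle. We show in Appendix~\ref{app:threshold} that $S>0$ if and only if
\begin{equation}
\kappa(\phi)\equiv\max_{U\ne0}
\frac{\sum_{i=0}^n\mu_iU_i^2}
{\sum_{i=0}^n(U_i-\lambda_iU_{i+1})^2/\omega_i}>1 .
\label{eq:kappa}
\end{equation}
Here $U_{n+1}=0$ and $\omega_i=1+\lambda_i$, except that $\omega_n=1$ for odd $R$. For $R=1$ and $R=2$ this gives $\kappa=\phi b$ and $\kappa=\phi b[1+(1-\phi)b]$, in agreement with the known thresholds.

\section{The threshold at large range}
\label{sec:threshold}

Consider the function
\begin{equation}
\Delta(\phi)=\sum_{i=0}^\infty b^{-2i}\mu_i
=b\phi+(1-\phi)(1-b^{-2})\sum_{i=1}^\infty b^{-2i}\psi(a_{i-1}).
\label{eq:Delta}
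\end{equation}
It does not depend on $R$, and it increases continuously and strictly from $\Delta(0)=0$ to $\Delta(1)=b$. Our main result is that, for every degree distribution with $1<b<\infty$ and every $R\ge1$,
\begin{equation}
1\;\le\;\frac{b^R\,\Delta(\phi_c)}{b-1}\;\le\;1+C\,b^{-R/2},
\label{eq:main}
\end{equation}
where the constant $C$ depends only on $b$. No assumption on the tail of the degree distribution is needed. A simpler consequence, valid up to factors that again depend only on $b$, is
\begin{equation}
\sum_r r\,q_r\min(1,r\phi_c)\asymp b^{-R}.
\label{eq:rule}
\end{equation}

Expanding $\Delta$ for small $\phi$, we obtain from Eq.~\eqref{eq:main}, as $R\to\infty$,
\begin{equation}
\phi_c\simeq
\begin{cases}
\dfrac{b(b-1)^2}{b^2(b-1)+D}\;b^{-R} & \text{if }\langle k^3\rangle<\infty,\\[3mm]
\dfrac{b(b-1)^2}{c\ln b}\;\dfrac{b^{-R}}{R} & \text{if }\gamma=4,\\[3mm]
\left(\dfrac{b-1}{K I_\sigma}\right)^{1/(\gamma-3)}b^{-R/(\gamma-3)} & \text{if }3<\gamma<4.
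\end{cases}
\label{eq:regimes}
\end{equation}
The constants in the last line are
\begin{equation}
\sigma=\gamma-3,\qquad
K=\frac{c\,\Gamma(1-\sigma)}{\sigma},\qquad
I_\sigma=(1-b^{-2})\sum_{i=1}^\infty b^{-2i}s_i^\sigma .
\label{eq:constants}
\end{equation}

For random regular networks the first line gives $\phi_cN_R\to1$. For Erd\H{o}s--R\'enyi networks, where $\langle k\rangle=b$ and $D=b^2$, it gives $\phi_cN_R\to1-1/b$. In general, Eq.~\eqref{eq:rule} shows that $\phi_cN_R\to0$ if and only if $\langle k^3\rangle=\infty$. For $3<\gamma<4$ the threshold is of order $N_R^{-1/(\gamma-3)}$. The probability that an active node has any other active node within range is then exponentially small in $R$ at the transition.

The exponent has a simple interpretation. A hub of degree larger than $1/\phi$ typically has an active neighbor, and the active neighbors of two hubs at distance $R-2$ are joined. One link of a hub leads, at that distance, to about $b^{R-3}\sum_{r>1/\phi}rq_r\propto b^R\phi^{\gamma-3}$ links of other hubs. The transition occurs when this number is of order one.

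\section{The size of the giant component}
\label{sec:size}

\subsection{The limit of large range}

Let us assume $\langle k^2\ln k\rangle<\infty$, which holds for all $\gamma>3$, and measure the density of active nodes by
\begin{equation}
\tau=\frac{\phi\,b^R}{b-1}.
\end{equation}
By the Kesten--Stigum theorem \cite{KS,AN}, the number of nodes at depth $t$ in a branch, divided by $b^t$, converges to a random variable $W$ with mean $1$. Its second moment is $D/[b(b-1)]$, and the function $H(\eta)=1-E[e^{-\eta W}]$ satisfies
\begin{equation}
H(b\eta)=h\big(H(\eta)\big),\qquad H'(0)=1 .
\label{eq:H}
\end{equation}

We show in Appendix~\ref{app:size} that, as $R\to\infty$ at fixed $\tau$,
\begin{equation}
\frac{S}{\phi}\to1-g_0\big(1-H(\eta)\big),
\label{eq:limitS}
\end{equation}
where $\eta$ is the largest solution of
\begin{equation}
\eta=\tau\,\Phi(\eta),\qquad
\Phi(\eta)=1-H'(\eta)\big[1-H(b\eta)\big].
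\label{eq:state}
\end{equation}

This equation of state has a familiar form. If $Z$ is the sum of $k$ independent copies of $W$, with $k$ drawn from $p_k$, then $\Phi(\eta)=E[Z(1-e^{-\eta Z})]/E[Z]$ and $S/\phi\to E[1-e^{-\eta Z}]$. These are the equations for the giant component of a random graph in which nodes are linked with probability proportional to the product of their weights $Z$ \cite{NR,BJR}. The same weights are known to govern the distances between random nodes \cite{HHM}.

\subsection{Weakly heterogeneous networks}

For $3<\gamma<4$ we have $\Phi'(0)=\infty$, so Eq.~\eqref{eq:state} has a positive solution for every $\tau>0$. The transition takes place at vanishing $\tau$, and it is described by a second limit. If $R\to\infty$ with $\tau\to0$ and $\liminf\phi/\phi_c>1$, then
\begin{equation}
S\simeq\langle k\rangle\,\phi^2\,w(\phi/\phi_c).
\label{eq:crossover}
\end{equation}
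For $\rho>1$, the scaling function $w(\rho)$ is the unique positive solution of
\begin{equation}
I_\sigma w=\rho^\sigma\,\Omega(w),\qquad
\Omega(w)=\sum_{j=1}^\infty b^{-j}\int_{s_{j-1}}^{s_j}
\big[(u+wb^{-j})^\sigma-u^\sigma\big]\,du .
\label{eq:Omega}
\end{equation}
It depends on the network only through $b$ and $\gamma$.

As $\rho\to1$ we find $w\propto(\rho-1)^{1/(\gamma-3)}$, which is the exponent obtained at fixed $R$ in Ref.~\cite{CCT}. For large $\rho$ a different power appears:
\begin{equation}
\frac{S}{\phi}\simeq\langle k\rangle
\left[\frac{K\,\tau}{b(b^\sigma-1)}\right]^{1/(4-\gamma)}
\qquad\text{for }\; b^{-R/(\gamma-3)}\ll\phi\ll b^{-R}.
\label{eq:window}
\end{equation}
The number of decades covered by this window grows linearly with $R$. The exponent $1/(4-\gamma)$ is the heterogeneous mean-field value for a network with degree exponent $\gamma-1$ \cite{Cohen}. Reference~\cite{Cirigliano25} showed that this prediction fails at the transition for $R=2$. Equation~\eqref{eq:window} identifies a regime in which it does hold.

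\subsection{Strongly heterogeneous networks}

For $2<\gamma<3$ the threshold vanishes for every $R$. Let $\theta=\gamma-2$ and $K_0=c\,\Gamma(1-\theta)/\theta$. For every fixed $R\ge3$ we prove in Appendix~\ref{app:beta} that, as $\phi\to0$,
\begin{equation}
S\simeq\langle k\rangle\,K_0^{(1-\theta^{R-1})/(1-\theta)}\;\phi^{\,1+\theta^{R-1}} .
\label{eq:beta}
\end{equation}
This establishes the exponent conjectured in Ref.~\cite{CCT} and supplies the amplitude. The proof shows that, for small $\phi$, almost every active node that is not isolated belongs to the EGCC.

\section{Discussion and conclusions}
\label{sec:discussion}

We have determined how extended-range percolation on uncorrelated networks depends on the range. At large $R$, one additional step of range divides the required density of active nodes by $b$ if the third moment of the degree distribution is finite, and by $b^{1/(\gamma-3)}$ if $3<\gamma<4$. In ordinary percolation the threshold depends on $b$ alone, and crossing $\gamma=4$ changes only the critical behavior. At large range it also changes the exponential rate at which the threshold decays.

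This gain relies on walks that step from a hub to an active neighbor and back. Such walks are excluded in directed networks without reciprocal links, which explains the contrast with Ref.~\cite{Liu}. The gain also requires hubs of degree about $1/\phi_c$. If a power law with $3<\gamma<4$ is cut off at $k_{\max}$, Eq.~\eqref{eq:rule} gives $\phi_c\asymp b^{-R/(\gamma-3)}$ as long as $b^R\lesssim k_{\max}^{\gamma-3}$, and $\phi_c\asymp k_{\max}^{\gamma-4}\,b^{-R}$ for larger ranges.

Our results concern infinite networks. The case in which $R$ grows with the network size and becomes comparable to the typical distance is not covered, nor is the marginal case $\gamma=3$. It would also be interesting to know whether an analog of Eq.~\eqref{eq:main} holds in networks with degree correlations.

\appendix

\section{Derivation of the equations for any $R$}
\label{app:equations}

\subsection{Recursion on a branch}

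For $t\ge0$, let $\ell_t$ be the smallest depth of an active node whose component inside the branch reaches depth $t$ or more. Then $\ell_0=d$. Since every level of the branch is finite, $\ell_t$ increases to $\ell$ as $t\to\infty$. Let $\ell_t^*$ be one plus the minimum of $\ell_t$ over the sub-branches that start at the children of the first node, with $\ell_t^*=\infty$ if there are no children. We claim that
\begin{equation}
\ell_{t+1}=
\begin{cases}
d&\text{if }d+\ell_t^*\le R,\\
\ell_t^*&\text{otherwise.}
\end{cases}
\label{eq:recursion}
\end{equation}

To see this, mark an active node if its component inside its own sub-branch reaches depth $t$ of that sub-branch. The smallest depth of a marked node in the whole branch is $\ell_t^*$, and $\ell_{t+1}$ is the smallest depth of a node whose component contains a marked node. If $d+\ell_t^*\le R$, the shallowest active node is within range of the shallowest marked node, so $\ell_{t+1}=d$. Otherwise, the distance from a marked node to any active node outside its sub-branch is at least $d+\ell_t^*>R$. No unmarked node is then connected to a marked one, so $\ell_{t+1}=\ell_t^*$.

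Equation~\eqref{eq:recursion} implies that $d\le\ell_{t+1}\le\ell_t^*$ and that, for all $t$,
\begin{equation}
\ell_t=d\quad\text{or}\quad d+\ell_t>R .
\label{eq:dichotomy}
\end{equation}

For $i\ge0$, the event $d>i$ requires an inactive first node and $d\ge i$ in every sub-branch. Its probability is $(1-\phi)g_1(1-a_{i-1})$, which gives Eq.~\eqref{eq:a}. If we also require $\ell_t^*>j$, the argument of $g_1$ is reduced by $P(d\ge i,\ell_t\le j-1)$. Subtracting the two probabilities, we get
\begin{equation}
P(d>i,\ \ell_t^*\le j)=G_i\big(P(d\ge i,\ \ell_t\le j-1)\big).
\label{eq:key}
\end{equation}
This also holds for $i=-1$, where there is no condition on $d$.

Let $z_i^t$ and $V_i^t$ be defined as in Sec.~\ref{sec:exact}, with $\ell_t$ in place of $\ell$, and let $e_i^t=P(d>i,\ell_t\le R-1-i)$. By Eq.~\eqref{eq:dichotomy},
\begin{equation}
P(d=i,\ \ell_t\le j)=z_i^t\qquad\text{whenever }i\le j\le R-i .
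\label{eq:collapse}
\end{equation}
In particular $V_i^t=z_i^t+e_i^t$. For odd $R$ we have $e_n^t=0$.

Now let $i\le n$. By Eq.~\eqref{eq:recursion}, the event $d=\ell_{t+1}=i$ coincides with the event $d=i$, $\ell_t^*\le R-i$. Moreover, when $d>i$, the conditions $\ell_{t+1}\le R-1-i$ and $\ell_t^*\le R-1-i$ are equivalent. Indeed $\ell_{t+1}\le\ell_t^*$, and the two can differ only if $\ell_t^*\le R-d\le R-1-i$. Equations~\eqref{eq:key} and \eqref{eq:collapse} therefore give
\begin{align}
z_i^{t+1}&=G_{i-1}(V_i^t+z_{i-1}^t)-G_i(V_i^t)&&(2i\le R-1),\label{eq:mapz}\\
e_i^{t+1}&=G_i(V_{i+1}^t+z_i^t)&&(2i\le R-2).\label{eq:mape}
\end{align}
The limit $t\to\infty$ yields Eqs.~\eqref{eq:z} and \eqref{eq:V}.

Finally, only finitely many joined pairs cross from one branch of the root to another or involve the root itself. An active root is therefore in an infinite component exactly when one of its branches has $\ell\le R-1$. This is Eq.~\eqref{eq:S}.

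\subsection{Selection of the physical solution}

Equations~\eqref{eq:mapz} and \eqref{eq:mape} define a map $X^{t+1}=F(X^t)$ on the $R$-component vector $X=(z_i,e_i)$, with $F(0)=0$. The initial vector $X^0$ is the upper corner of the box
\begin{equation}
0\le z_i\le a_i-a_{i-1},\qquad 0\le e_i\le a_{R-1-i}-a_i .
\label{eq:box}
\end{equation}
All sides of the box are positive, because the $a_i$ increase strictly. Inside the box, every argument of $h$ in the equations with index $i$ is at most $a_{R-1-i}<1$.

The map $F$ is nondecreasing in every variable on the box. This is evident for Eq.~\eqref{eq:mape}, for the dependence of Eq.~\eqref{eq:mapz} on $z_{i-1}$, and for $z_0^{t+1}=\phi h(V_0^t)$. For $i\ge1$, the derivative of Eq.~\eqref{eq:mapz} with respect to $V_i$ is
\begin{equation}
(1-\phi)\big[h'(a_{i-2}+z_{i-1}+V_i)-h'(a_{i-1}+V_i)\big]\ge0 .
\end{equation}

Since $F(X^0)=X^1\le X^0$, the box is mapped into itself. If a vector $Y$ in the box satisfies $F(Y)\ge Y$, then $Y\le F^t(Y)\le X^t$ for all $t$. Hence the physical solution $X=\lim_tX^t$ has the comparison property
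\begin{equation}
F(Y)\ge Y\quad\Longrightarrow\quad X\ge Y .
\label{eq:comparison}
\end{equation}
In particular, it is the largest fixed point in the box.

\section{The critical threshold}
\label{app:threshold}

Throughout this Appendix $b$ is finite. The symbol $C$ denotes positive constants that depend only on $b$ and stay bounded when $b$ varies in a compact subset of $(1,\infty)$.

\subsection{An exact representation of the solution}

Let $M_j=G_{j-1}-G_j$. Explicitly,
\begin{equation}
M_0(v)=\phi h(v),\qquad
M_j(v)=(1-\phi)\int_{a_{j-2}}^{a_{j-1}}\big[\psi(u+v)-\psi(u)\big]\,du\quad(j\ge1).
\label{eq:M}
\end{equation}
These functions are increasing and concave, with $M_j(0)=0$ and $M_j'(0)=\mu_j$.

Given the solution of Eqs.~\eqref{eq:z} and \eqref{eq:V}, let $A_i$ be the mean slope of $G_{i-1}$ on $[V_i,V_i+z_{i-1}]$, for $1\le i\le n$. Let $B_i$ be the mean slope of $G_i$ on $[0,V_{i+1}+z_i]$, for $2i\le R-2$. On an interval of zero length we take the derivative. The equations become
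\begin{equation}
z_i=A_iz_{i-1}+M_i(V_i),\qquad
V_i=B_iV_{i+1}+(1+B_i)z_i ,
\label{eq:slopes}
\end{equation}
again with $V_n=z_n$ for odd $R$. Solving the first recursion forward and the second backward, we obtain
\begin{equation}
V_i=\sum_{j=0}^nT_{ij}\,M_j(V_j),\qquad
T_{ij}=\sum_{k=\max(i,j)}^n(1+B_k)\prod_{m=i}^{k-1}B_m\prod_{m=j+1}^{k}A_m .
\label{eq:T}
\end{equation}
For odd $R$ the factor $1+B_n$ is replaced by $1$. All $T_{ij}$ are positive, so $V_0>0$ implies $V_i>0$ for every $i\le n$.

Concavity gives $A_i\le\lambda_{i-1}\le b$ and $B_i\le\lambda_i\le b$. We denote by $T^\lambda$ the matrix obtained from $T$ by setting $A_i=\lambda_{i-1}$ and $B_i=\lambda_i$, and by $T^b$ the one obtained by setting all slopes equal to $b$. Thus $T\le T^\lambda\le T^b$ entrywise. Summing a geometric series we find, for both parities of $R$,
\begin{equation}
T^b_{ij}=\frac{b^{R-i-j}-b^{|i-j|}}{b-1}
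=\frac{b^{R-i-j}}{b-1}\Big[1-b^{2\max(i,j)-R}\Big].
\label{eq:Tb}
\end{equation}
Each slope occurs at most once in each term of Eq.~\eqref{eq:T}, and $(1+B)/(1+b)\ge B/b$. Therefore
\begin{equation}
Q\,T^b_{ij}\le T_{ij}\le T^b_{ij},\qquad
Q=\prod_m\frac{A_m}{b}\prod_m\frac{B_m}{b},
\label{eq:Q}
\end{equation}
where the products run over all the slopes. The same bound holds for $T^\lambda$, with its own slopes.

\subsection{The variational principle}

Let $\Lambda$ be the upper triangular matrix with entries $\Lambda_{ik}=\lambda_i\cdots\lambda_{k-1}$ and unit diagonal. Let $\omega$ and $\mu$ be the diagonal matrices with entries $\omega_i$ and $\mu_i$. Then $T^\lambda=\Lambda\,\omega\,\Lambda^{\top}$ and $(\Lambda^{-1}U)_i=U_i-\lambda_iU_{i+1}$. Hence $\kappa$ in Eq.~\eqref{eq:kappa} is the largest eigenvalue of the positive definite matrix $\mu^{1/2}T^\lambda\mu^{1/2}$. Equivalently, it is the Perron eigenvalue of $T^\lambda\mu$.

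Suppose that $S>0$, so that $V_0>0$. We have $M_j(V_j)\le\mu_jV_j$, with strict inequality for $j=0$. Equation~\eqref{eq:T} then gives $V_i<(T^\lambda\mu V)_i$ for all $i$. Multiplying by the positive left eigenvector of $T^\lambda\mu$, we find $\kappa>1$.

Conversely, suppose that $\kappa>1$, and let $U$ be the positive right eigenvector. Set $\tilde z=\Lambda^{\top}\mu U$, $\tilde V=\Lambda\omega\tilde z=\kappa U$ and $\tilde e_i=\tilde V_i-\tilde z_i$. Then
\begin{equation}
\tilde z_i=\lambda_{i-1}\tilde z_{i-1}+\mu_iU_i
<\lambda_{i-1}\tilde z_{i-1}+\mu_i\tilde V_i,\qquad
\tilde e_i=\lambda_i(\tilde V_{i+1}+\tilde z_i),
\end{equation}
with the indices ranging as in Eqs.~\eqref{eq:mapz} and \eqref{eq:mape}. The right-hand sides are the components of the linearization of $F$ at zero.

Let $Y=(\tilde z_i,(1-\varepsilon)\tilde e_i)$ with $\varepsilon>0$ small. The strict inequalities persist, and the equalities become strict inequalities in the same direction because $\tilde z_i>0$. Hence $F(xY)\ge xY$ for small $x>0$, and Eq.~\eqref{eq:comparison} gives $S>0$.

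\subsection{Proof of Eqs.~\eqref{eq:main} and \eqref{eq:rule}}

Let
\begin{equation}
\delta_i=b-\lambda_i=\mu_0+\dots+\mu_i=b\phi+(1-\phi)\psi(a_{i-1}).
\end{equation}
Summation by parts gives $\Delta=(1-b^{-2})\sum_{i\ge0}b^{-2i}\delta_i$, which is the second form in Eq.~\eqref{eq:Delta}. Each $\delta_i$ is continuous, nondecreasing in $\phi$ and at most $b$, and $\delta_0=b\phi$. This proves the properties of $\Delta$ stated in Sec.~\ref{sec:threshold}.

\emph{Lower bound.} The largest eigenvalue of a positive definite matrix is at most its trace. For $\phi>\phi_c$ we thus have
\begin{equation}
1<\kappa\le\sum_{i=0}^n\mu_iT^b_{ii}\le\frac{b^R\Delta(\phi)}{b-1}.
\end{equation}
Since $\phi_c\le1/b<1$, we may let $\phi\downarrow\phi_c$. This gives the first inequality in Eq.~\eqref{eq:main}.

\emph{Upper bound.} From $h(x)\le bx$ we get $\phi\le a_{i-1}\le\phi s_i$ for $i\ge1$. Concavity of $\psi$ then gives
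\begin{equation}
\psi(a_{i-1})\le s_i\,\psi(\phi),
\label{eq:domination}
\end{equation}
and so $\delta_i\le s_i\delta_1$ for $i\ge1$. Moreover $\delta_0\le\delta_1=\mu_0+\mu_1\le b^2\Delta$. It follows that
\begin{equation}
\delta_i\le Cb^i\Delta\quad(i\ge0),\qquad
b^{-2}\delta_1\le\Delta\le C\delta_1 .
\label{eq:deltabound}
\end{equation}

Take $\phi$ such that $x=b^R\Delta(\phi)/(b-1)\le2$, and let $\Delta_n=\sum_{i\le n}b^{-2i}\mu_i$. Since $n=R/2+O(1)$, Eq.~\eqref{eq:deltabound} gives
\begin{equation}
\sum_{i\le n}\delta_i\le Cb^{-R/2},\qquad
\Delta-\Delta_n\le\sum_{i>n}b^{-2i}\delta_i\le Cb^{-R/2}\Delta .
\label{eq:errors}
\end{equation}
For the matrix $T^\lambda$, the product in Eq.~\eqref{eq:Q} therefore satisfies $Q\ge1-(2/b)\sum_{i\le n}\delta_i\ge1-Cb^{-R/2}$.

We now evaluate the Rayleigh quotient of $\mu^{1/2}T^\lambda\mu^{1/2}$ on the vector with components $\mu_i^{1/2}b^{-i}$. Using Eq.~\eqref{eq:Tb} and the inequality $b^{-2\min(i,j)}\le b^{-2i}+b^{-2j}$, we obtain
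\begin{equation}
\kappa\ge\frac{Q}{(b-1)\Delta_n}
\Big[b^R\Delta_n^2-\sum_{i,j\le n}\mu_i\mu_jb^{-2\min(i,j)}\Big]
\ge Q\,\frac{b^R\Delta_n-2\delta_n}{b-1}.
\end{equation}
By Eq.~\eqref{eq:errors}, this gives $\kappa\ge x-C'b^{-R/2}$, where $C'$ depends only on $b$.

For $R$ larger than some $R_0(b)$ we can choose $\phi$ with $x=1+2C'b^{-R/2}\le2$. Then $\kappa>1$, so $\phi_c\le\phi$ and $\Delta(\phi_c)\le\Delta(\phi)$. This is the second inequality in Eq.~\eqref{eq:main}. The cases $R\le R_0(b)$ are covered by increasing $C$, since $\Delta\le b$.

Equation~\eqref{eq:rule} follows from Eq.~\eqref{eq:deltabound}, because $\delta_1=\sum_rrq_r[1-(1-\phi)^r]$ and the bracket lies between $(1-e^{-1})\min(1,r\phi)$ and $\min(1,r\phi)$.

\subsection{Proof of Eq.~\eqref{eq:regimes}}

By Eq.~\eqref{eq:main}, $\phi_c\to0$ as $R\to\infty$. For fixed $i$ we have $a_{i-1}/\phi\to s_i$ as $\phi\to0$. The expansions of Appendix~\ref{app:expansions} then show that $\psi(a_{i-1})/\psi(\phi)\to s_i^\sigma$, where we set $\sigma=1$ in the first two cases of Eq.~\eqref{eq:regimes}. Equation~\eqref{eq:domination} allows us to take the limit inside the sum in Eq.~\eqref{eq:Delta}:
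\begin{equation}
\Delta(\phi)\simeq b\phi+I_\sigma\psi(\phi),\qquad I_1=\frac{1}{b(b-1)}.
\label{eq:Deltasmall}
\end{equation}
In the three cases we thus have
\begin{equation}
\Delta\simeq(b+I_1D)\,\phi,\qquad
\Delta\simeq cI_1\phi\ln(1/\phi),\qquad
\Delta\simeq KI_\sigma\phi^\sigma .
\end{equation}
Inverting $\Delta(\phi_c)\simeq(b-1)b^{-R}$ gives Eq.~\eqref{eq:regimes}.

\section{The size of the EGCC at large range}
\label{app:size}

\subsection{Uniform bounds}

We let $R\to\infty$ with $\tau$ bounded, so that $R\phi\to0$, and we set $\psi(x)=\psi(1)$ for $x>1$. Every argument of $h'$ that enters $A_i$, $B_i$ or $M_i(V_i)$ is at most $a_{R-1-i}\le\tau b^{-i}$. Also, $a_i-a_{i-1}\le\phi b^i$, and $\psi(u+v)-\psi(u)\le\psi(v)$ by concavity. Hence
\begin{equation}
V_i\le\tau b^{-i},\qquad
\max(b-A_i,\,b-B_i)\le b\phi+\psi(\tau b^{-i}),\qquad
\frac{M_j(V_j)}{\phi\,b^j}\le\frac{\psi(\tau b^{-j})}{b}\quad(j\ge1).
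\label{eq:uniform}
\end{equation}
Since $\psi(x)\le\sum_rrq_r\min(1,rx)$, the assumption $\langle k^2\ln k\rangle<\infty$ implies that $\sum_i\psi(\tau b^{-i})$ converges, and that it tends to zero with $\tau$. The tails of the products in Eq.~\eqref{eq:T} are therefore controlled uniformly in $R$.

\subsection{The limit at fixed $\tau$}

We first note two properties of $H$. Differentiating Eq.~\eqref{eq:H} and iterating gives
\begin{equation}
H'(\eta)=\prod_{m\ge1}\frac{h'\big(H(\eta b^{-m})\big)}{b}.
\label{eq:product}
\end{equation}
In addition, $1-\Phi(\eta)=E[We^{-\eta W}]\,E[e^{-b\eta W}]$ is the Laplace transform of a positive random variable. So $\Phi$ is bounded and strictly concave, with $\Phi(0)=0$ and $\Phi'(0)=b+I_1D$. Equation~\eqref{eq:state} thus has exactly one positive solution if $\tau\Phi'(0)>1$, and none otherwise.

Consider any subsequence along which each $V_i$ has a limit $v_i$. For fixed $i$ we have $z_i\to0$ and $G_i\to h$, so Eq.~\eqref{eq:V} gives $v_i=h(v_{i+1})$. Since $v_i\to0$ as $i\to\infty$ and $H$ is continuous and strictly increasing, Eq.~\eqref{eq:H} implies that $v_i=H(\eta b^{-i})$ for some $\eta\ge0$. It remains to identify $\eta$.

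Suppose first that $\eta>0$. For fixed indices,
\begin{equation}
A_m\to h'(v_m),\qquad
B_m\to\frac{v_m}{v_{m+1}},\qquad
\frac{M_0(V_0)}{\phi}\to h(v_0),\qquad
\frac{M_j(V_j)}{\phi\,b^j}\to\frac{\psi(v_j)}{b}\quad(j\ge1).
\end{equation}
In the sum that defines $T^b_{0j}$, the terms with bounded $k$ carry a vanishing fraction of the total. By Eqs.~\eqref{eq:uniform} and \eqref{eq:product}, it follows that
\begin{equation}
(b-1)\,b^{j-R}\,T_{0j}\to
\prod_{m\ge0}\frac{v_m}{b\,v_{m+1}}\prod_{m>j}\frac{h'(v_m)}{b}
=\frac{v_0}{\eta}\,H'(\eta b^{-j}).
\end{equation}
The left-hand side is at most $1$. By Eq.~\eqref{eq:uniform} we can therefore take the limit term by term in Eq.~\eqref{eq:T} with $i=0$, which gives
\begin{equation}
\eta=\tau\Big[h(v_0)H'(\eta)+\sum_{j\ge1}\frac{\psi(v_j)}{b}H'(\eta b^{-j})\Big].
\end{equation}
By Eq.~\eqref{eq:product}, the $j$th term of the sum equals $H'(\eta b^{-j})-H'(\eta b^{1-j})$, so the sum telescopes to $1-H'(\eta)$. Since $h(v_0)=H(b\eta)$, we obtain $\eta=\tau\Phi(\eta)$.

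We must still exclude $\eta=0$ when $\tau\Phi'(0)>1$. In this case $\tau\Delta(\phi)/\phi\to\tau\Phi'(0)>1$. For finite $D$ this follows from Eq.~\eqref{eq:Deltasmall}, and for infinite $D$ from $\psi(\phi)/\phi\to\infty$. By Eq.~\eqref{eq:main}, $\phi>\phi_c$ for large $R$, and all $V_i$ are positive.

If $\eta=0$, each slope tends to $b$, and Eq.~\eqref{eq:uniform} gives $Q\to1$. Fix $J\ge1$ and let $Y=\min_{i\le J}b^iV_i$, which is positive and tends to zero. Equations~\eqref{eq:T}--\eqref{eq:Q} give
\begin{equation}
Y\ge\big(1-o(1)\big)\,\frac{\tau}{\phi}\sum_{j=0}^Jb^{-j}M_j(b^{-j}Y).
\end{equation}
As $\phi,v\to0$, Eq.~\eqref{eq:M} shows that $M_0(v)/(\phi v)\to b$ and $M_j(v)/(\phi v)\to b^{j-1}D$. Dividing by $Y$, we obtain $1\ge\tau\big(b+D\sum_{j=1}^Jb^{-j-1}\big)$. Letting $J\to\infty$ gives $1\ge\tau\Phi'(0)$, a contradiction.

Every subsequential limit of $V_0$ therefore equals $H(\eta)$, with $\eta$ the largest solution of Eq.~\eqref{eq:state}. Equation~\eqref{eq:limitS} now follows from Eq.~\eqref{eq:S}.

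\subsection{The scaling function for $3<\gamma<4$}

Let $f(u,v)=(u+v)^\sigma-u^\sigma$ and $m_j(v)=\int_{s_{j-1}}^{s_j}f(u,v)\,du$, so that $\Omega(w)=\sum_{j\ge1}b^{-j}m_j(wb^{-j})$. We have $f(u,v)\le v^\sigma$, and $f(u,v)\le v$ for $u\ge1$. For $j\ge2$, the $j$th term of $\Omega$ is therefore at most $b^{-1-\sigma j}\min(w,w^\sigma)$. The first term is at least $b^{-1}f(1,w/b)$, which exceeds a constant times $\min(w,w^\sigma)$. Hence the partial sums $\Omega_J$ satisfy
\begin{equation}
\Omega_J(w)=\big[1-O(b^{-\sigma J})\big]\,\Omega(w)\quad\text{uniformly in }w>0.
\label{eq:truncation}
\end{equation}

The function $\Omega$ is strictly concave. Term-by-term expansion gives
\begin{equation}
\Omega(w)=I_\sigma w-\frac{w^{1+\sigma}}{(1+\sigma)b^{2+\sigma}}+O(w^2)\quad(w\to0),\qquad
\Omega(w)\simeq\frac{w^\sigma}{b(b^\sigma-1)}\quad(w\to\infty),
\end{equation}
where the singular correction at small $w$ comes from the term $j=1$. So $\Omega(w)/w$ decreases strictly from $I_\sigma$ to zero, and Eq.~\eqref{eq:Omega} defines a continuous increasing function $w(\rho)$. Its limiting forms are
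\begin{equation}
w\simeq\big[\sigma(1+\sigma)b^{2+\sigma}I_\sigma(\rho-1)\big]^{1/\sigma}\quad(\rho\to1),\qquad
w\simeq\left[\frac{\rho^\sigma}{I_\sigma b(b^\sigma-1)}\right]^{1/(1-\sigma)}\quad(\rho\to\infty).
\label{eq:wlimits}
\end{equation}

Now let $R\to\infty$ with $\tau\to0$ and $\rho=\phi/\phi_c$ bounded below by a constant larger than $1$. All $V_i$ are positive, and $Q\to1$ by Eq.~\eqref{eq:uniform}. The ratio $(a_j-a_{j-1})/(a_{j-1}-a_{j-2})$ is a mean value of $(1-\phi)h'$, and for $j\le n$ it obeys the same bound as $A_j$. Thus $a_j-a_{j-1}\simeq\phi b^j$, and hence $a_{j-1}\simeq\phi s_j$, uniformly for $1\le j\le n$.

Since $\psi'(x)\simeq K\sigma x^{\sigma-1}$, we have $\psi(u+v)-\psi(u)\simeq Kf(u,v)$ uniformly for $u+v\le\tau$. Multiplying $u$ by $1+o(1)$ changes $f(u,v)=\sigma\int_0^v(u+y)^{\sigma-1}dy$ by a factor $1+o(1)$. Equation~\eqref{eq:M} then gives
\begin{equation}
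M_j(V_j)\simeq K\phi^{1+\sigma}\,m_j(V_j/\phi)\quad\text{uniformly for }1\le j\le n .
\end{equation}

The term $j=0$ in Eq.~\eqref{eq:T} is negligible compared with the term $j=1$. Indeed, Eq.~\eqref{eq:slopes} gives $V_0\le bV_1+b(1+b)\phi V_0$, so that $M_0(V_0)=O(\phi V_1)$. On the other hand, $M_1(V_1)\ge(1-\phi)\phi V_1\psi'(\tau)$ with $\psi'(\tau)\to\infty$, and $T^b_{i0}/T^b_{i1}$ is bounded.

By Eq.~\eqref{eq:regimes}, $K\phi^\sigma b^R/(b-1)\simeq\rho^\sigma/I_\sigma$. In terms of $y_i=b^iV_i/\phi$, Eq.~\eqref{eq:T} therefore reads
\begin{equation}
y_i\simeq\frac{\rho^\sigma}{I_\sigma}\sum_{j=1}^n
\Big[1-b^{2\max(i,j)-R}\Big]\,b^{-j}m_j(y_jb^{-j}),
\end{equation}
uniformly for $0\le i\le n$.

Let $J=\lfloor R/4\rfloor$, $y_+=\max_{i\le n}y_i$ and $y_-=\min_{i\le J}y_i$. The $m_j$ are increasing, and the bracket tends to $1$ uniformly for $i,j\le J$. Using Eq.~\eqref{eq:truncation}, we obtain
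\begin{equation}
I_\sigma y_+\le\big(1+o(1)\big)\rho^\sigma\Omega(y_+),\qquad
I_\sigma y_-\ge\big(1-o(1)\big)\rho^\sigma\Omega(y_-).
\end{equation}
Since $\Omega(w)/w$ is decreasing and $y_-\le y_0\le y_+$, the value $y_0$ lies between $w(\rho(1-o(1)))$ and $w(\rho(1+o(1)))$. By continuity and Eq.~\eqref{eq:wlimits}, both are asymptotic to $w(\rho)$.

Hence $V_0\simeq\phi\,w(\rho)$. As $V_0\to0$, Eq.~\eqref{eq:S} gives $S\simeq\langle k\rangle\phi V_0$, which is Eq.~\eqref{eq:crossover}. Equation~\eqref{eq:window} follows by inserting $\rho^\sigma\simeq KI_\sigma\tau\phi^{\sigma-1}$ in the second of Eqs.~\eqref{eq:wlimits}.

\section{The exponent $\beta$ for $2<\gamma<3$}
\label{app:beta}

Appendix~\ref{app:equations} does not require $b$ to be finite. Here $h(x)\simeq K_0x^\theta$ with $0<\theta<1$, so Eq.~\eqref{eq:a} gives $a_0=\phi$ and $a_i\simeq K_0a_{i-1}^\theta$ as $\phi\to0$. Since $\ell\ge d$,
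\begin{equation}
V_0\le a_{R-1}\simeq K_0^{(1-\theta^{R-1})/(1-\theta)}\,\phi^{\theta^{R-1}} .
\label{eq:upper}
\end{equation}

For the matching lower bound, fix $0<\varepsilon<1$. Since $R\ge3$, we have $n\ge1$. Let $Y$ be the vector whose only nonzero component is $z_1=z\equiv(1-\varepsilon)h(\phi)$. It lies in the box \eqref{eq:box} for $\phi<\varepsilon$. By concavity, $h(\phi+z)\le(1+\phi/z)h(z)$, so the corresponding component of $F(Y)$ is
\begin{equation}
(1-\phi)\big[h(\phi)+h(z)-h(\phi+z)\big]
\ge(1-\phi)\,h(\phi)\left[1-\frac{\phi\,h(z)}{z\,h(\phi)}\right].
\end{equation}
The last fraction is asymptotic to $(\phi/z)^{1-\theta}$, which tends to zero. Thus $F(Y)\ge Y$ for small $\phi$, and Eq.~\eqref{eq:comparison} gives $P(\ell\le1)\ge z$.

Next, $\ell_{t+1}\le\ell_t^*$ and Eq.~\eqref{eq:key} with $i=-1$ give $P(\ell\le j)\ge h\big(P(\ell\le j-1)\big)$ in the limit $t\to\infty$. Applying this inequality $R-2$ times, we find
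\begin{equation}
V_0=P(\ell\le R-1)\ge\big(1-o(1)\big)(1-\varepsilon)^{\theta^{R-2}}a_{R-1}.
\end{equation}
Since $\varepsilon$ is arbitrary, $V_0\simeq a_{R-1}$, and Eqs.~\eqref{eq:S} and \eqref{eq:upper} give Eq.~\eqref{eq:beta}. In particular, $S/\phi\simeq1-g_0(1-a_{R-1})$, which is the probability that an active node has another active node within range.

\section{Asymptotic expansions for the generating functions}
\label{app:expansions}

We use the standard Abelian theorem for power series \cite{BGT}. If $c_r\simeq c\,r^{-\alpha}$, then as $x\to0$ the sum $\sum_rc_r(1-x)^r$ is asymptotic to $c\,\Gamma(1-\alpha)x^{\alpha-1}$ for $\alpha<1$, and to $c\ln(1/x)$ for $\alpha=1$. Applying it to $\psi'(x)=g_1''(1-x)$ or to $h'(x)=g_1'(1-x)$, and integrating, we obtain
\begin{align}
\psi'(x)&\simeq c\ln(1/x), & \psi(x)&\simeq c\,x\ln(1/x) &&(\gamma=4),\\
\psi'(x)&\simeq K\sigma x^{\sigma-1}, & \psi(x)&\simeq Kx^\sigma &&(3<\gamma<4),\\
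h'(x)&\simeq K_0\theta x^{\theta-1}, & h(x)&\simeq K_0x^\theta &&(2<\gamma<3).
\end{align}
If $\langle k^3\rangle$ is finite, then simply $\psi(x)\simeq Dx$.

\end{document}
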